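# A short proof of the Landau–Ginzburg mirror theorem and the LG/CY correspondence for the quintic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove the theorem of Chiodo and Ruan that identifies the genus-zero FJRW $J$-function of the Fermat quintic with a hypergeometric series. The proof uses the genus-zero axioms of Witten's 5-spin class, one integral on $\overline M_{0,4}$, a dimension count, and two differential equations solved in formal power series. It needs no localization, auxiliary moduli space, twisted theory, Grothendieck–Riemann–Roch formula or quantization. We then deduce the genus-zero Landau–Ginzburg/Calabi–Yau correspondence, checking by hand that the transformation is symplectic and matches the whole Lagrangian cones.

## 1. Introduction

### 1.1 The theorems

Let $n\ge3$ and $a_1,\dots,a_n\in\{0,1,2,3\}$. Consider the moduli stack of genus-zero orbifold curves with a fifth root $L$ of $\omega_{\log}$, of multiplicity $(a_i+1)/5$ at the $i$th marking. It is nonempty exactly when
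$$d=\tfrac15\,(a_1+\dots+a_n-3) \tag{1}$$
is an integer. In that case its coarse space is $\overline M_{0,n}$, over which it has degree $1/5$, and $R^1\pi_*L$ is a vector bundle of rank $d$. The class $c_{\rm top}((R^1\pi_*L)^\vee)$ is the pullback of *Witten's class*
$$w(a_1,\dots,a_n)\in H^{2d}(\overline M_{0,n},\mathbb Q).$$
We set $w=0$ if $d\notin\mathbb Z$.

As in [CR], we work with the even part of the FJRW state space, which has basis $\phi_0,\dots,\phi_3$. Written on $\overline M_{0,n}$, the genus-zero invariants of [CR, §2.3] are
$$\langle\psi^{k_1}\phi_{a_1},\dots,\psi^{k_n}\phi_{a_n}\rangle=\int_{\overline M_{0,n}}w(a_1,\dots,a_n)^5\,\psi_1^{k_1}\cdots\psi_n^{k_n}.$$
The $J$-function is
$$J_{\rm LG}(\tau)=z\phi_0+\tau+\sum_{n\ge2}\sum_{k\ge0}\sum_{a=0}^3\frac{\langle\tau,\dots,\tau,\psi^k\phi_a\rangle_{n+1}}{n!\,z^{k+1}}\,\phi_{3-a}.$$
With $[c]_l=c(c+1)\cdots(c+l-1)$, put
$$\omega_k(t)=\sum_{l\ge0}\frac{([k/5]_l)^5}{(k+5l-1)!}\,t^{k+5l},\qquad I_{\rm LG}(t)=\sum_{k=1}^4\omega_k(t)\,z^{2-k}\phi_{k-1}.$$

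**Theorem A** (the main theorem of [CR]). *We have*
$$\frac{I_{\rm LG}(t)}{\omega_1(t)}=J_{\rm LG}\!\left(\frac{\omega_2(t)}{\omega_1(t)}\,\phi_1\right). \tag{2}$$
*The series $\omega_1,\dots,\omega_4$ form a basis of solutions of the Picard–Fuchs equation*
$$\Big[D_t^4-5^5t^{-5}\prod_{m=1}^4(D_t-mz)\Big]\omega=0,\qquad D_t=zt\,\partial_t. \tag{3}$$
*Up to constant factors, they are the Gepner-point periods of Huang, Klemm and Quackenbush.*

The even cohomology of the quintic threefold is $\mathbb C[H]/(H^4)$, with pairing $(H^a,H^b)=5\delta_{a+b,3}$. Put
$$I_{\rm GW}(q)=z\sum_{d\ge0}q^{H/z+d}\,\frac{\prod_{m=1}^{5d}(5H+mz)}{\prod_{m=1}^d(H+mz)^5}=\sum_{k=1}^4\eta_k(q)\,z^{2-k}H^{k-1}.$$
Give $\phi_a$, $H^a$ and $z^a$ degree $2a$. In the next theorem the FJRW pairing is $(\phi_a,\phi_b)=\frac15\delta_{a+b,3}$.

**Theorem B** (the genus-zero LG/CY correspondence of [CR]). *Set $q=t^{-5}$. Fix a path in $\mathbb C\setminus\{0,5^{-5}\}$ from small $q$ to large $q$, and branches of $\log q$ and $t$. There is a degree-preserving symplectic isomorphism $\mathbb U$, with entries in $\mathbb C[z,z^{-1}]$, that maps $I_{\rm LG}$ to the analytic continuation of $I_{\rm GW}$. It maps the FJRW Lagrangian cone to the analytic continuation of the Gromov–Witten cone.*

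Two conventions need comment.

- Multiplying the pairing and all genus-zero invariants by one constant changes neither $J$ nor the cone. The constant $1/5$ is the one used in [CIR] and in the numerical tables of [CR]. For the pairing $\delta_{a+b,3}$, replace $\mathbb U$ by $\sqrt5\,\mathbb U$ and $I_{\rm LG}$ by $I_{\rm LG}/\sqrt5$ in Theorem B.
- We place the cone so that it contains $J(\tau,z)$. For the convention in which it contains $J(\tau,-z)$, replace $z$ by $-z$ throughout.

### 1.2 Earlier proofs

Chiodo and Ruan [CR] enlarge the state space and introduce an equivariant twisted theory. They compute it by quantizing Chiodo's Grothendieck–Riemann–Roch formula, following [CZ]. They then construct a hypergeometric family on the twisted cone by the method of [CCIT] and take a non-equivariant limit. This approach was extended in [CIR] and [Gu].

Ross and Ruan [RR] gave a proof by wall-crossing. Its streamlined form in Ross's lectures [R] is the simplest earlier proof that I know. It constructs graph spaces of spin curves with light points and extends Witten's class to them. It then computes the fixed-point contributions of a torus action and deduces the theorem from the resulting recursions.

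Closest in its inputs to the present paper is the work of He, Li, Shen and Webb [HLSW]. For the maximal symmetry group, they reconstruct FJRW theory from three- and four-point numbers by the WDVV equations and match it with Saito's theory of primitive forms.

### 1.3 What is new

The theorems are those of [CR]. What is new, to my knowledge, is the proof of (2) in §3.

The FJRW theory sits inside the fifth tensor power of 5-spin theory, where $\phi_1$ factors as $x_1x_2x_3x_4x_5$. Along the directions $x_i$, a dimension count leaves only one kind of quantum correction, and the quantum ring is given by $x_i^4=s_i/5$. We pass from these five easy directions to the direction $\phi_1$ with the operator
$$\exp\big(t\,z^4\,\partial_{s_1}\cdots\partial_{s_5}\big),$$
and this produces the $I$-function. Beyond the axioms of the theory, the only geometric input is the degree of one line bundle on $\overline M_{0,4}$. Primitive forms and WDVV reconstruction are not used.

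Tensor products of spin theories were studied in [JKV2]. The principle that such operators preserve Givental's cone goes back to [CG] and [CCIT], and a version appears in [CR]. See [G3], which also credits Iritani and Ciocan-Fontanine–Kim. Lemma 3 proves the case we need directly. Its device of evolving a point and a vector by differential equations is in the spirit of [Ir].

For Theorem B, [CR] leaves the symplectic property to a direct computation with a matrix of Gamma values. In §4 we obtain it from Lagrange's identity without computing the matrix. We also express both cones by a single formula in terms of $I$. Like [CR], we use the Gromov–Witten mirror theorem for the statement about cones.

## 2. Standard facts

We use the following properties of Witten's class [W, JKV1]. They are summarized in [PPZ, §§0.2–0.3].

**(W1)** The classes $w$ form a genus-zero cohomological field theory (CohFT) with unit. That is, they are symmetric in the markings, and $w(a_1,\dots,a_n,0)$ is the pullback of $w(a_1,\dots,a_n)$. On the boundary divisor given by a subset $T$ of the markings, $w$ restricts to $\sum_{b=0}^3w(a_T,b)\otimes w(3-b,a_{T^c})$.

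**(W2)** We have $w(a,b,c)=\delta_{a+b+c,3}$ and $\int_{\overline M_{0,4}}w(1,1,3,3)=\frac15$.

Appendix A checks the number $\frac15$ directly.

Consider any genus-zero CohFT with unit $1$ and pairing $(\ ,\ )$. Write $\langle\!\langle\cdots\rangle\!\rangle=\sum_m\frac1{m!}\langle\cdots,\tau,\dots,\tau\rangle$, with $m$ copies of $\tau$ and with unstable terms omitted. Define a product $*_\tau$ and an operator $S_\tau$ by
$$(a*_\tau b,c)=\langle\!\langle a,b,c\rangle\!\rangle,\qquad (S_\tau a,b)=(a,b)+\sum_{k\ge0}z^{-k-1}\langle\!\langle a,\psi^kb\rangle\!\rangle.$$
The product is commutative and associative, with unit $1$. We have $S_0=\mathrm{id}$ and $S_\tau^{\pm1}=\mathrm{id}+O(z^{-1})$. The string equation says that the $J$-function is
$$J(\tau)=zS_\tau1.$$
The topological recursion relation $\langle\!\langle a,b,\psi^{k+1}c\rangle\!\rangle=\langle\!\langle a*_\tau b,\psi^kc\rangle\!\rangle$ says that $z\partial_a(S_\tau b)=S_\tau(a*_\tau b)$. So if $\tau$ and a vector $v$ depend on parameters, and $\partial$ is a derivative in one of them, then
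$$z\partial\,(S_\tau v)=S_\tau\big(z\,\partial v+\partial\tau*_\tau v\big). \tag{4}$$

## 3. Proof of Theorem A

Let $A=\mathbb C[x_1,\dots,x_5]/(x_1^4,\dots,x_5^4)$, with pairing $(x^\alpha,x^\beta)=\prod_j\delta_{\alpha_j+\beta_j,3}$. To monomials $x^{\alpha},x^{\beta},\dots,x^{\gamma}$ attach the class
$$\prod_{j=1}^5w(\alpha_j,\beta_j,\dots,\gamma_j).$$
Applying (W1) to each factor shows that this is a genus-zero CohFT with unit. In this section $*$, $S$ and $J$ refer to it.

Identify $\phi_a$ with $(x_1\cdots x_5)^a$. The correlators of these elements are the FJRW invariants. By (1), the correlator $\langle\phi_{a_1},\dots,\phi_{a_n},\psi^kx^\beta\rangle$ vanishes unless all the $\beta_j$ are congruent modulo $5$, hence equal. Therefore
$$J(\tau)=J_{\rm LG}(\tau)\quad\text{for }\tau\in\operatorname{span}(\phi_0,\dots,\phi_3). \tag{5}$$

Put
$$\sigma=\sum_{i=1}^5s_ix_i,\qquad\partial_i=\frac{\partial}{\partial s_i},\qquad D=(z\partial_1)\cdots(z\partial_5),$$
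and define
$$K(s,t)=e^{tD/z}J(\sigma)\in A[z,z^{-1}][[s,t]].$$
We will compute $K(0,t)$ in two ways.

**Lemma 1.** *The operator $x_i*_\sigma$ changes only the $i$th factor of a monomial, by the rule*
$$1\mapsto x_i\mapsto x_i^2\mapsto x_i^3\mapsto s_i/5.$$

*Proof.* Consider a nonzero correlator $\langle x^\alpha,x^\beta,x_{j_1},\dots,x_{j_m}\rangle$ with $j_1=i$. Let $m_j$ be the number of times $j$ occurs among $j_1,\dots,j_m$. By (1), the $j$th factor of the integrand has complex degree
$$d_j=(\alpha_j+\beta_j+m_j-3)/5\le\lfloor(m_j+3)/5\rfloor.$$
So $m_j-d_j$ is always at least $0$, is at least $1$ if $m_j\ge1$, and is at least $2$ if $m_j\ge3$. But $\sum_j d_j=\dim\overline M_{0,m+2}=m-1$, so $\sum_j(m_j-d_j)=1$. Hence only the index $i$ occurs, and $m\le2$.

By (W1) and (W2), each factor with $j\ne i$ equals $\delta_{\alpha_j+\beta_j,3}$. If $m=1$, the $i$th factor is $\delta_{\alpha_i+\beta_i,2}$. If $m=2$, then $d_i=1$, so $\alpha_i=\beta_i=3$ and the integral is $1/5$. ∎

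**Lemma 2.** $tK(0,t)=I_{\rm LG}(t)$.

*Proof.* Let $\nabla_i=z\partial_i+x_i*_\sigma$. By Lemma 1 it involves only $s_i$ and $x_i$. So (4) gives
$$D^nJ(\sigma)=zS_\sigma\prod_{i=1}^5(\nabla_i^n1),$$
where the product is the ordinary one in $A$.

Lemma 1 also gives $\nabla_i^a1=x_i^a$ for $a\le3$, and $\nabla_i^41=s_i/5$. Since $[\nabla_i,s_i]=z$,
$$\nabla_i^{n+5}1=\nabla_i^{n+1}\Big(\frac{s_i}5\Big)=\frac{s_i}5\,\nabla_i^{n+1}1+\frac{n+1}5\,z\,\nabla_i^n1.$$
At $s=0$, therefore, $\nabla_i^{a+5l}1$ equals $[\frac{a+1}5]_l\,z^lx_i^a$ for $0\le a\le3$ and vanishes for $a=4$. As $S_0=\mathrm{id}$, we obtain
$$K(0,t)=\sum_{a=0}^3\sum_{l\ge0}\frac{\big([\frac{a+1}5]_l\big)^5}{(a+5l)!}\,t^{a+5l}\,z^{1-a}\phi_a=\frac{I_{\rm LG}(t)}t.\qquad∎$$

**Lemma 3.** *There are $\tau\in A[[s,t]]$, with zero constant term, and $v\in A[z][[s,t]]$ such that $K=zS_\tau v$.*

*Proof.* Define $\tau$ by
$$\partial_t\tau=\partial_1\tau*_\tau\cdots*_\tau\partial_5\tau,\qquad\tau|_{t=0}=\sigma.$$
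This determines the coefficient of $t^{n+1}$ from those of $t^0,\dots,t^n$, so a formal solution exists. By associativity,
$$(z\partial_1+\partial_1\tau\,*_\tau)\cdots(z\partial_5+\partial_5\tau\,*_\tau)=(\partial_t\tau\,*_\tau)+zB,$$
where $B$ is a differential operator in $s$ whose coefficients are polynomial in $z$. Define $v\in A[z][[s,t]]$, again order by order in $t$, by
$$\partial_tv=Bv,\qquad v|_{t=0}=1.$$
Applying (4) once on the left and five times on the right gives
$$z\partial_t(S_\tau v)=S_\tau\big(\partial_t\tau*_\tau v+zBv\big)=D(S_\tau v).$$
Thus $zS_\tau v$ and $K$ both solve $z\partial_tu=Du$ with $u|_{t=0}=J(\sigma)$. Hence they are equal. ∎

*Proof of Theorem A.* Set $s=0$. Lemmas 2 and 3 give
$$tv=S_\tau^{-1}(I_{\rm LG}/z)=\omega_1\cdot1+O(z^{-1}).$$
The left side has no negative powers of $z$, so $tv=\omega_1\cdot1$. Hence
$$I_{\rm LG}=\omega_1\,zS_\tau1=\omega_1J(\tau).$$
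Comparing coefficients of $z^0$ gives $\tau=(\omega_2/\omega_1)\phi_1$. By (5), this proves (2).

The remaining assertions are immediate. For a series $\sum c_mt^m$, equation (3) reads
$$m^4c_m=5^5(m+1)(m+2)(m+3)(m+4)\,c_{m+5}\qquad(m\in\mathbb Z).$$
Each $\omega_k$ satisfies this recursion and converges for $|t|<5$. The four series have different orders at $t=0$, so they form a basis of solutions. The periods of [HKQ, §3.4] are
$$\psi^{k/5}\sum_{l\ge0}\frac{([k/5]_l)^5}{[k]_{5l}}(5^5\psi)^l,\qquad k=1,\dots,4.$$
With their coordinate $\psi$ set to $(t/5)^5$, these equal $5^{-k}(k-1)!\,\omega_k$. ∎

## 4. Proof of Theorem B

### 4.1 The map $\mathbb U$

Let $\theta=q\,d/dq$, and write $u'=\theta u$. Under $q=t^{-5}$, equation (3) becomes $P\omega=0$, where
$$P=\theta^4-5q(5\theta+1)(5\theta+2)(5\theta+3)(5\theta+4).$$
Comparing consecutive terms of $I_{\rm GW}$ and using $H^4=0$ shows that $P\eta_k=0$. Moreover
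$$\eta_k\equiv\frac{(\log q)^{k-1}}{(k-1)!}\pmod{q\,\mathbb C[[q]][\log q]}, \tag{6}$$
so the $\eta_k$ form a second basis of solutions. After continuation along the path, $\eta_j=\sum_kM_{jk}\omega_k$ for a constant invertible matrix $M$. Define
$$\mathbb U\phi_{k-1}=\sum_{j=1}^4M_{jk}\,z^{k-j}H^{j-1}.$$
This map is invertible over $\mathbb C[z,z^{-1}]$, preserves degrees, and satisfies $\mathbb UI_{\rm LG}=I_{\rm GW}$.

### 4.2 The map is symplectic

Put $p=1-5^5q$. Since $\theta q=q(\theta+1)$ as operators, $P$ has the self-adjoint form
$$P=\theta^2p\,\theta^2-1250\,\theta q\,\theta-120q.$$
Define the skew form
$$\{u,v\}=u(pv'')'-v(pu'')'-p(u'v''-v'u'')-1250q\,(uv'-vu').$$
Differentiating gives Lagrange's identity $\{u,v\}'=uPv-vPu$. So $\{u,v\}$ is constant when $u$ and $v$ are solutions, and we can read it off from leading terms.

Let $E_{jk}=(-1)^{j-1}\delta_{j+k,5}$. Modulo $q$, the form is $uv'''-vu'''-u'v''+v'u''$. Substituting (6) and setting $\log q=0$ gives
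$$\{\eta_j,\eta_k\}=E_{jk}.$$
For the other basis, use
$$\{q^\alpha,q^\beta\}=(\beta-\alpha)\,q^{\alpha+\beta}\Big(\alpha^2+\beta^2-5^5q\big(\alpha^2+\beta^2+\alpha+\beta+\tfrac25\big)\Big).$$
This shows that $\{\omega_j,\omega_k\}\in t^{j+k-5}\mathbb C[[t^5]]$. Being constant, it vanishes unless $j+k=5$. The leading terms $q^{-k/5}/(k-1)!$ give $\{\omega_1,\omega_4\}=150/3!=25$ and $\{\omega_2,\omega_3\}=-50/2!=-25$. Thus
$$\{\omega_j,\omega_k\}=25E_{jk}.$$

It follows that $25MEM^T=E$. Since $E^{-1}=-E$, also $25M^TEM=E$. Therefore
$$\big(\mathbb U(-z)\phi_{k-1},\mathbb U(z)\phi_{l-1}\big)=5(-1)^{k-1}z^{k+l-5}(M^TEM)_{kl}=\tfrac15\delta_{k+l,5}.$$
The right side is $(\phi_{k-1},\phi_{l-1})$. So $\mathbb U$ preserves the symplectic form $\operatorname{Res}_{z=0}(f_1(-z),f_2(z))\,dz$.

### 4.3 The cones

We treat both theories at once. Write the state space as $\mathcal H=\mathbb C[y]/(y^4)$, where $y^a$ stands for $\phi_a$ or $H^a$, and write $\tau=\sum\tau_ay^a$. The identities $J=zS1$ and (4) hold in both theories. For FJRW theory they are inherited from $A$, by the argument for (5). For Gromov–Witten theory they are standard, with the Novikov variable set to $1$ as in [CR].

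We use two published results.

- The Lagrangian cone is $\mathcal L=\bigcup_\tau zS_\tau\mathcal H[z]\subset\mathcal H((z^{-1}))$; see [G2] and [CG, Appendix 2]. Continuing the cone analytically means continuing this family of subspaces.
- The Gromov–Witten mirror theorem [G1, LLY] states that $I_{\rm GW}=\eta_1J_{\rm GW}((\eta_2/\eta_1)H)$.

With Theorem A, we thus have $I=f\,J(gy)$ in both theories, for scalar functions $f(q)$ and $g(q)$. Take $q$ in a small punctured neighbourhood of the limit point, which is $0$ for Gromov–Witten theory and $\infty$ for FJRW theory. Let $\mathcal L(q)$ be the union of the subspaces $zS_\tau\mathcal H[z]$ with $\tau_1=g(q)$.

Define a $\mathbb C((z^{-1}))$-linear map $\mathcal I(q)$ by $y^b\mapsto(z\theta)^bI$ for $0\le b\le3$. Define also
$$\Lambda_{\alpha,\beta}=\Big(1+\frac{\alpha y^2+\beta y^3}z\Big)\mathcal H[z],\qquad\mathcal C=\bigcup_{c,\alpha,\beta\in\mathbb C}e^{c/z}\Lambda_{\alpha,\beta}.$$
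The set $\mathcal C$ depends neither on $q$ nor on the theory.

**Lemma 4.** *In both theories, $\mathcal L(q)=\mathcal I(q)\,\mathcal C$.*

*Proof.* For dimension reasons, $\langle y^{a_1},\dots,y^{a_n}\rangle$ vanishes unless $\sum(a_i-1)=0$. So either every insertion is $y$, or some insertion is the unit and the correlator is a classical three-point number. Hence $*_\tau$ is the product of $\mathcal H$, except that $y*_\tau y=Y(\tau_1)y^2$. Here $Y\to1$ at the limit point.

Integrating (4) in $\tau_0,\tau_2,\tau_3$ now gives
$$S_\tau=S_{\tau_1y}\;e^{\tau_0/z}\Big(1+\frac{\tau_2y^2+\tau_3y^3}z\Big).$$
Thus $\mathcal L(q)=zS_{gy}\,\mathcal C$.

Again by (4), we have $\mathcal I(q)=zS_{gy}V$, where
$$Vy^b=(z\theta+g'\,y*_{gy})^bf=\sum_{a\le b}v_{ab}(q)\,z^{b-a}y^a.$$
The diagonal entries are $f,\ fg',\ fY(g')^2,\ fY(g')^3$. All these series converge, because $I$ converges and $Y$ is the second derivative of the $y^2/z$ coefficient of $J(\tau_1y)$. Near the limit point the diagonal entries are nonzero. So $V$ is invertible over $\mathbb C[z]$, and $S_{gy}$ converges too. Note also that
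$$v_{22}/v_{00}=v_{33}/v_{11}. \tag{7}$$

It remains to show that $V$ permutes the spaces $\Lambda_{\alpha,\beta}$. Put $N=z\mathcal H[z]+\mathbb Cy^2+\mathbb Cy^3$. Then $VN=N$, since $V$ is diagonal modulo $z$. The space $\Lambda_{\alpha,\beta}$ is spanned over $\mathbb C$ by $N$ and the two vectors
$$y+\alpha y^3/z,\qquad1+(\alpha y^2+\beta y^3)/z.$$
Modulo $N$, their images under $V$ are
$$v_{11}y+\alpha v_{33}\,y^3/z,\qquad v_{00}+\alpha v_{12}\,y+(\alpha v_{22}\,y^2+\beta v_{33}\,y^3)/z.$$
Use the first image to remove the $y$ term from the second. By (7), we get $V\Lambda_{\alpha,\beta}=\Lambda_{\tilde\alpha,\tilde\beta}$, where
$$\tilde\alpha=\alpha v_{22}/v_{00},\qquad\tilde\beta=(\beta v_{33}-\alpha\tilde\alpha v_{12})/v_{00}.$$
The map $(\alpha,\beta)\mapsto(\tilde\alpha,\tilde\beta)$ is a bijection of $\mathbb C^2$. Hence $V\mathcal C=\mathcal C$. ∎

Lemma 4 continues each cone along any path along which $I$ continues. Since $\mathbb U$ does not depend on $q$, the identity $\mathbb UI_{\rm LG}=I_{\rm GW}$ gives $\mathbb U\,\mathcal I_{\rm LG}(q)=\mathcal I_{\rm GW}(q)$. So $\mathbb U\,\mathcal L_{\rm LG}(q)=\mathcal L_{\rm GW}(q)$ after continuation. This proves Theorem B. ∎

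## Appendix A. The four-point number

Here is a direct check of the value $1/5$ quoted in (W2). Place the markings with $a=1,1,3,3$ at $x=1,\lambda,0,\infty$. By Serre duality, the line bundle $\mathcal E=(R^1\pi_*L)^\vee$ has fibre $H^0(\omega\otimes L^{-1})$.

Taking fifth powers of sections gives a map $\mathcal E^{\otimes5}\to\pi_*(\omega_{\log}^{\otimes4})$. It is injective on every fibre, because the curves are reduced. On a smooth curve its image is spanned by the 4-differential with poles of orders $1,1,3,3$, namely
$$\zeta=\frac{(dx)^4}{x^3(x-1)(x-\lambda)}.$$
So $\mathcal E^{\otimes5}$ is the pullback of the line subbundle over $\overline M_{0,4}$ that is generically spanned by $\zeta$.

As $\lambda\to0$ or $\lambda\to1$, the form $\zeta$ has a nonzero limit on the component with coordinate $x$. It has a finite limit on the other component, whose coordinate is $x/\lambda$ or $(x-1)/(\lambda-1)$ respectively. As $\lambda\to\infty$, the same holds for $\lambda\zeta$, with coordinates $x$ and $x/\lambda$. Thus $\zeta$ is a section of the subbundle with exactly one zero, a simple zero at $\lambda=\infty$. Hence $5\int w(1,1,3,3)=1$.

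## Appendix B. The entries of $\mathbb U$

The proofs above do not need the entries of $\mathbb U$. For completeness we recover them by the classical Mellin–Barnes method, as in [CR].

Take the path $\arg q=\pi$, with $t=q^{-1/5}$. Put $\xi=e^{2\pi i/5}$ and $F(s)=\Gamma(1+5s)/\Gamma(1+s)^5$. For small $\rho\in\mathbb C$, define
$$\Phi(q,\rho)=-\int_{-1/10-i\infty}^{-1/10+i\infty}\frac{F(s)\,q^s}{e^{2\pi i(s-\rho)}-1}\,ds.$$
Stirling's formula gives $F(s)=O(5^{5\operatorname{Re}s}|s|^{-2})$ for large $s$ with $\operatorname{Re}s\ge-1$. So $\Phi$ is holomorphic for $0<\arg q<2\pi$, and the following contour shifts are valid.

For $|q|<5^{-5}$, moving the contour to the right gives $\Phi=\sum_{d\ge0}F(\rho+d)q^{\rho+d}$. Hence $I_{\rm GW}=z\Phi/F(\rho)$, expanded in $\rho=H/z$.

For large $q$, move the contour to $\operatorname{Re}s=-9/10$. It crosses only the poles $s=-k/5$ with $1\le k\le4$, and we get
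$$\Phi=\sum_{k=1}^4C_k(\rho)\frac{t^k}{(k-1)!}+O(|t|^{9/2}),\qquad C_k(\rho)=\frac{2\pi i\,(-1)^k}{5\,\Gamma(1-k/5)^5}\cdot\frac{\xi^k}{e^{-2\pi i\rho}-\xi^k},$$
uniformly in small $\rho$. By §4.1 the continuation of $I_{\rm GW}$ is a combination of the series $\omega_k=t^k/(k-1)!+O(t^6)$. Comparing terms gives
$$\mathbb U\phi_{k-1}=z^{k-1}\,\frac{\Gamma(1+H/z)^5}{\Gamma(1+5H/z)}\;C_k(H/z).$$
This agrees with the continuation formula in [CR, §4.2]. The matrix displayed there omits the overall factor $1/5$.
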